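\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\br}{Br}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\A}{\mathcal{A}}

\title{\LARGE A short proof of Pagano's obstruction to weak approximation at a prime with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} Pagano showed that a quaternion algebra on an explicit K3 surface over $\Q$ obstructs weak approximation at the good prime $2$, and at no other place. We reprove this by means of one elementary lemma, which handles all divisors, all odd primes and the real place together.
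\end{abstract}

\section{Introduction}

Let $V$ be a smooth projective variety over a number field $k$. A class $\A\in\br(V)$ can be evaluated at the points of $V$ over each completion $k_\nu$, and at a rational point the local invariants of these values add up to zero. An adelic point at which the sum is non-zero cannot be approximated by rational points. When such a point exists, $\A$ is said to give a \emph{Brauer--Manin obstruction to weak approximation}.

This paper concerns the quartic K3 surface $X\subseteq\p^3_\Q$ with equation
\begin{equation}\label{eqX}
x^3y+y^3z+z^3w+w^3x+xyzw=0,
\end{equation}
which has good reduction at $2$. We give a new proof of the following result.

\begin{thm}[Pagano \cite{Pagano}]\label{thm}
Let
$$\A=\left(\frac{z^3+w^2x+xyz}{x^3},-\frac{z}{x}\right)\in\br(\Q(X)).$$
Then $\A$ belongs to $\br(X)$. Its evaluation map $X(\Q_\nu)\to\br(\Q_\nu)$ is non-constant for $\nu=2$ and zero for every other place $\nu$. Consequently $\A$ obstructs weak approximation, and the $2$-adic closure of $X(\Q)$ is a proper subset of $X(\Q_2)$.
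\end{thm}

The theorem bears on a question of Swinnerton-Dyer \cite[Question 1]{CTSgood}: if the geometric Picard group is finitely generated and torsion-free, can one ignore the finite places of good reduction when computing the obstruction? Bright and Newton \cite[Theorem C]{BN} showed that one cannot, by an argument that enlarges the ground field. Theorem \ref{thm} gives an explicit counterexample over $\Q$. Further examples are in \cite{PaganoRole}.

The only earlier proof of Theorem \ref{thm} that we know is the one in \cite{Pagano}; see also \cite[Chapter 2]{Thesis}. It finds the five prime divisors along which $\A$ might ramify and computes a residue along each. It then treats the places $\nu\neq2$ in three different ways. The odd primes of good reduction are covered by a theorem from \cite{CTSgood}. The bad primes $3$, $5$, $17$ require a study of the singular fibres and purity on an integral model. The real place requires a case analysis of signs. The computations are done with \emph{Magma}.

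We observe that $\A=(-z/x,-w/y)$, an expression that shares the cyclic symmetry of \eqref{eqX}. The equation of $X$ then supplies a zero of the norm form of this algebra whenever $x^2+zw$ is a square. The resulting Lemma \ref{lemmaKey} replaces both the five residue computations and the three local arguments. We do not need to find the divisors or the bad primes, and we use neither integral models nor a computer.

The ingredients have precedents. Proving that a symbol is unramified by splitting a Pfister form over completions goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. Using Hensel's lemma to absorb a small term into a dominant one is common in later work of that kind; see Schreieder \cite{Schreieder} and, for a version close to ours, \cite[\S3]{BBPZ}. Also, dividing \eqref{eqX} by $-xyzw$ gives a solution of $t_1+t_2+t_3+t_4=n$, $t_1t_2t_3t_4=1$ with $n=1$. Dofs and Tho \cite{DT} and Tan and Tho \cite{TT} have used reciprocity to exclude positive solutions of this system, or of special cases of it, for various $n$. We use no result from these papers.

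\vspace{5mm}

\noindent\textbf{Outline of the paper.} Theorem \ref{thm} is proved in Section \ref{secProof}, and the other two sections are complements. Section \ref{secTwo} checks that $X$ is smooth with good reduction at $2$, and computes $\A$ at every $2$-adic point. Section \ref{secFamily} applies the method to the family of quartics considered in \cite[\S4]{Pagano}.

\section{Proof of the main theorem}\label{secProof}

We first put $\A$ in symmetric form, then prove the splitting lemma, and finally deduce the theorem. Besides Hensel's lemma, we use the following textbook facts.

\begin{enumerate}
\item[(a)] Over a field of characteristic $0$, the Brauer class $(a,b)$ is symmetric, is bimultiplicative, and depends only on $a$ and $b$ modulo squares. It vanishes if and only if the norm form $\langle1,-a,-b,ab\rangle$ is isotropic. In particular it vanishes if $b=r^2-as^2$ \cite[Chapter III]{Lam}.

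\item[(b)] Let $V$ be a smooth integral variety over $\Q$. Then $\br(V)$ injects into $\br(\Q(V))$, and its image consists of the classes with zero residue at every prime divisor (purity). The residue at a divisor depends only on the image of the class over the corresponding completion of $\Q(V)$, and it vanishes on a symbol of two units \cite[\S\S1.4, 3.5, 3.7]{CTSbook}.

\item[(c)] For $V$ as in (b), the evaluation map of a class in $\br(V)$ is locally constant on $V(\Q_\nu)$. If $U\subseteq V$ is a non-empty Zariski open subset, then $U(\Q_\nu)$ is dense in $V(\Q_\nu)$ \cite[\S10.5]{CTSbook}.

\item[(d)] A symbol of two units vanishes in $\br(\Q_p)$ for odd $p$, whereas $(-1,-1)\neq0$ in $\br(\Q_2)$ \cite[Chapter III, Theorem 1]{Serre}. The local invariants of a class in $\br(\Q)$ add up to zero \cite[\S13.1]{CTSbook}.
\end{enumerate}

Put $f:=z^3+w^2x+xyz$. In the chart $x=1$, equation \eqref{eqX} reads $wf=-y(1+zy^2)$. Since $(1+zy^2,-z)=0$ by (a), we get $(f,-z)=(-y/w,-z)$. Hence
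\begin{equation}\label{eqSym}
\A=\left(-\frac zx,-\frac wy\right)\in\br(\Q(X)).
\end{equation}
Let $U\subseteq X$ be the open subset where $xyzw\neq0$.

\begin{lemma}\label{lemmaKey}
Let $K$ be either $\R$, or a complete discretely valued field of characteristic $0$ whose residue characteristic is not $2$. Let $(x:y:z:w)\in U(K)$. If $K=\R$, or if $|x|,|y|,|z|,|w|$ are not all equal, then $(-z/x,-w/y)=0$ in $\br(K)$.
\end{lemma}

\begin{proof}
The class equals $(-xz,-yw)$. Its norm form $\langle1,xz,yw,xyzw\rangle$, multiplied by $xy$, is isometric to $\langle xy,yz,zw,wx\rangle$. Equation \eqref{eqX} can be written as
$$xy\,(x^2+zw)+yz\cdot y^2+zw\cdot z^2+wx\cdot w^2=0.$$
So it suffices to show that $x^2+zw$ is a square in $K$, possibly zero.

Both \eqref{eqX} and the class $(-xz,-yw)$ are invariant under cyclic shifts of $(x,y,z,w)$. We may therefore assume that $|x|$ is the largest of the four absolute values. If $K=\R$, then $x^2+zw\geq0$ and we are done. In the other case, some coordinate of largest absolute value is cyclically preceded by one of smaller absolute value, so we may also assume $|w|<|x|$. Then $|zw/x^2|<1$, and $1+zw/x^2$ is a square by Hensel's lemma.
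\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $D$ be any prime divisor of $X$ and let $K$ be the completion of $\Q(X)$ at $D$. Apply Lemma \ref{lemmaKey} to the generic point of $X$, viewed in $U(K)$. It shows that over $K$ the class \eqref{eqSym} is either zero or a symbol of two units. In both cases the residue at $D$ vanishes, so $\A\in\br(X)$ by (b). As $\br(U)$ injects into $\br(\Q(X))$, formula \eqref{eqSym} computes $\A$ at every point of $U$.

\medskip

\fbox{Case $\nu\neq2$.} Let $P\in U(\Q_\nu)$. By Lemma \ref{lemmaKey}, either $\A(P)=0$, or $\nu$ is an odd prime and $\A(P)$ is a symbol of two units, which is again zero. By (c), $\A$ vanishes on all of $X(\Q_\nu)$.

\medskip

\fbox{Case $\nu=2$.} At the rational point $P_1:=(1:0:1:0)$, the definition of $\A$ gives $\A(P_1)=(1,-1)=0$. At $(1:t:1:t)$, the left-hand side of \eqref{eqX} equals $t(2t^2+t+2)$. The quadratic factor has a simple root modulo $2$, hence a root $t\in\Z_2$, and $t\neq0$. For this $t$, the point $P_2:=(1:t:1:t)$ lies in $U(\Q_2)$, and \eqref{eqSym} gives
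$$\A(P_2)=(-1,-1)\neq0.$$

\medskip

At the adelic point with component $P_2$ at $2$ and $P_1$ elsewhere, the invariants of $\A$ add up to $1/2$. Thus $\A$ obstructs weak approximation. Finally, if $P\in X(\Q)$, then $\A(P)$ is trivial at every $\nu\neq2$, and hence at $2$ by (d). So $X(\Q)$ does not meet $\{P\in X(\Q_2):\A(P)\neq0\}$, which is open by (c) and contains $P_2$.
\end{proof}

\section{The quaternion algebra $\A$ at the prime $2$}\label{secTwo}

Let $G$ be the left-hand side of \eqref{eqX}, and let $Y\subseteq\p^3_{\F_2}$ be the surface $G=0$. For completeness, we verify the geometric properties of $X$ stated in the introduction.

\begin{lemma}\label{lemmaSmooth}
The surface $Y$ is smooth. Hence $X$ is a smooth quartic with good reduction at $2$.
\end{lemma}

\begin{proof}
In characteristic $2$ we have $G+xG_x+zG_z=xyzw$. So some coordinate of a singular point vanishes, and by symmetry we may assume $z=0$. The equations $G_y=0$, $G_x=0$ and $G_z=0$ then give in turn $x=0$, $w=0$ and $y=0$, which is impossible. The non-smooth locus of $\{G=0\}\subseteq\p^3_\Z$ is proper over $\Z$ and has empty fibre at $2$, so its generic fibre is empty too.
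\end{proof}

In \cite[\S3]{Pagano} the refined Swan conductor is used to show that $\A(P)$ depends only on $P$ modulo $4$. Formula \eqref{eqSym} gives this directly, together with the values.

\begin{prop}\label{propMod4}
Let $P\in X(\Q_2)$. Then $\A(P)\neq0$ if and only if the image of $P$ in $\p^3(\Z/4\Z)$ is a cyclic shift of
$$(1:2:1:2),\qquad(1:0:2:2)\qquad\text{or}\qquad(1:3:2:1).$$
\end{prop}

\begin{proof}
Both conditions are locally constant, so we may assume $P\in U(\Q_2)$. Both are then invariant under cyclic shifts. Up to such shifts, the points of $Y(\F_2)$ are $(1:0:1:0)$, $(1:0:0:0)$ and $(1:1:0:1)$. We may thus assume that $P=(1:y:z:w)$ reduces to one of these three. In each case $u:=1+z(w+y^2)$ is a unit, and \eqref{eqX} reads
\begin{equation}\label{eqU}
yu=-w(w^2+z^3).
\end{equation}
Since $(-z,w^2+z^3)=0$ by (a), formula \eqref{eqSym} gives $\A(P)=(-z,u)$. Write $-z=2^ns$ with $s$ a unit. By \cite[Chapter III, Theorem 1]{Serre}, this class is non-zero exactly when
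$$\frac{s-1}{2}\cdot\frac{u-1}{2}+n\cdot\frac{u^2-1}{8}$$
is odd.

Suppose that $z$ is odd. Then $y$ and $w$ are even, $u\equiv1+w\pmod4$, and $y\equiv w\pmod4$ by \eqref{eqU}. The class is non-zero exactly when $z\equiv1$ and $w\equiv2\pmod4$. This gives the first point of the list.

Suppose that $z$ is even. Then $w+y^2$ is even, so $u\equiv1\pmod4$, and $y\equiv-w^3\pmod4$ by \eqref{eqU}. The class is non-zero exactly when $n$ is odd and $u\equiv5\pmod8$, that is, when $z\equiv w+y^2\equiv2\pmod4$. This gives the second point if $w$ is even, and the third if $w$ is odd.
\end{proof}

The proposition lists ten solutions of \eqref{eqX} modulo $4$, one above each point of $Y(\F_2)$. All of them lift to $X(\Q_2)$, by Lemma \ref{lemmaSmooth} and Hensel's lemma. None of them lifts to $X(\Q)$, by the last paragraph of Section \ref{secProof}.

\section{A family of K3 surfaces covered by the same argument}\label{secFamily}

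Fix odd integers $a,b,c,d,e$ such that $abcd$ is a square, and consider the quartic
$$X'\colon\quad ax^3y+by^3z+cz^3w+dw^3x+exyzw=0.$$
It reduces to $Y$ modulo $2$, so it is smooth. The first assertion below is due to Pagano \cite[\S4]{Pagano}. Our argument also gives information at the other places.

\begin{thm}\label{thmFamily}
Put $f':=cz^3+dw^2x+exyz$ and $\A':=(d\cdot f'/x^3,\,-cd\cdot z/x)$. Then $\A'$ belongs to $\br(X')$ and is non-constant on $X'(\Q_2)$. If moreover $abcd$ divides $e^4$ and $e^4<256\,abcd$, then $\A'$ vanishes on $X'(\Q_\nu)$ for all $\nu\neq2$, and $X'(\Q)$ is not dense in $X'(\Q_2)$.
\end{thm}

\begin{proof}
Call the five terms of the equation $m_1,m_2,m_3,m_4,m$, in the order written. Then $m_1m_2m_3m_4=abcd\,(xyzw)^4$ is a square. In the chart $x=1$ we have $wf'=-ay\,(1+\frac ba zy^2)$, and $cd$ equals $b/a$ up to a square. As for \eqref{eqSym}, it follows that
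$$\A'=\left(-ab\,\frac zx,\,-ad\,\frac wy\right)=\left(-\frac{m_2}{m_1},-\frac{m_4}{m_1}\right).$$
The norm form of the last symbol is similar to $q:=\langle m_1,m_2,m_3,m_4\rangle$.

Let $K$ be a discretely valued field as in Lemma \ref{lemmaKey} in which $|e^4|\leq|abcd|$, and take a $K$-point with $xyzw\neq0$. Then $|m|^4\leq|m_1m_2m_3m_4|$. If the $|m_i|$ are all equal, the last symbol has unit entries. Otherwise $|m|<|m_i|$ for some $i$. In that case $1+m/m_i$ is a square, and the equation
$$m_i\left(1+\frac m{m_i}\right)+\sum_{j\neq i}m_j=0$$
shows that $q$ is isotropic. Applied to the completions of $\Q(X')$ at prime divisors, this proves $\A'\in\br(X')$. If $abcd$ divides $e^4$, it also applies to $\Q_p$ for every odd $p$, and then $\A'$ vanishes on $X'(\Q_p)$ by (c) and (d).

At a real point with $xyzw\neq0$, the form $q$ is anisotropic only if all the $m_i$ have the same sign. This forces $|m|=\sum|m_i|\geq4\,|m_1m_2m_3m_4|^{1/4}$, that is, $e^4\geq256\,abcd$. So if $e^4<256\,abcd$, then $\A'$ vanishes on $X'(\R)$ by (c).

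Over $\Q_2$, take $x=1$, $z=ab$ and $y\in\{0,2\}$. The equation reduces to $w+w^3=0$ modulo $2$, so Hensel's lemma gives a solution $w\in2\Z_2$. At the resulting point $\A'$ equals $(d\cdot f',-1)$, where $d\cdot f'\equiv abcd+y\equiv1+y\pmod4$. This class is zero for $y=0$ and non-zero for $y=2$. The assertion on density now follows as in Section \ref{secProof}.
\end{proof}

\subsection{Concluding remarks}

In Lemma \ref{lemmaKey} the hypothesis on the residue characteristic is used once, to extract a square root of $1+zw/x^2$. This is why the primes of bad reduction need no special treatment, and why the good prime $2$ can behave differently. The argument relies on the shape of the equation. For the general reason to expect such a class at a prime of good ordinary reduction, and for the way in which $\A$ was found, we refer to \cite{BN} and \cite[\S3]{Pagano}.

\end{document}
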